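# A short proof of the Mityagin–Siegl Riesz basis theorem, with a sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mityagin and Siegl proved that a locally form-subordinate perturbation of a self-adjoint operator with discrete spectrum has a Riesz basis of root vectors. We prove their theorem in three elementary steps. A contraction produces all but finitely many eigenvectors. The Schur test shows that they form a Riesz basis of a subspace of finite codimension. The Cayley–Hamilton theorem supplies the remaining root vectors. No resolvent expansion, completeness theorem or adjoint system is needed. The same argument proves a stronger theorem, with a smallness constant $1/4$ that is best possible.

## 1. Results and earlier work

Let $A$ be a self-adjoint operator in a Hilbert space $\mathcal H$, with an orthonormal eigenbasis
$$A\psi_k=\mu_k\psi_k,\qquad 0<\mu_1\le\mu_2\le\dots\to\infty .$$
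Write $f_k=\langle f,\psi_k\rangle$. On $V=\operatorname{Dom}A^{1/2}$ consider the forms
$$a(f,g)=\sum_k\mu_kf_k\overline{g_k},\qquad b(f,g)=\sum_{j,k}b(\psi_j,\psi_k)f_j\overline{g_k}.$$
As in [6], the perturbation $b$ is given on $V$ by its matrix, and $T$ is the operator associated with $a+b$. That is, $Tf=g$ means that $f\in V$ and $(a+b)(f,v)=\langle g,v\rangle$ for all $v\in V$. We check in §2 that these definitions make sense under our hypotheses.

A *Riesz basis* is the image of an orthonormal basis under a bounded linear bijection.

### The theorem of Mityagin and Siegl

Their hypotheses are
$$\mu_{k+1}-\mu_k\ge\kappa k^{\gamma-1}\quad(k\ge N_0),\qquad |b(\psi_j,\psi_k)|\le \frac{M}{j^\alpha k^\alpha},\qquad 2\alpha+\gamma>1, \tag{H}$$
where $\kappa,\gamma,M>0$, $\alpha\in\mathbb R$ and $N_0\in\mathbb N$.

**Theorem A** ([6, Theorem 3.4]). *Under* (H), *the space $\mathcal H$ has a Riesz basis of root vectors of $T$.*

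The statement in [6] also specifies the basis in terms of Riesz projections. We state and prove that precise form as Theorem A′ in §3.

### Earlier proofs

Results under local subordination in the operator sense are due to Adduci and Mityagin [1, 2] and Shkalikov [7]; see also the survey [8]. The form version with $\gamma=1$ was proved in [5]. The proofs in [1, 2, 5] estimate Riesz projections and apply Kato's lemma on families of projections.

The proof of the full theorem in [6] uses:

1. resolvent estimates and a homotopy, to locate and count eigenvalues;
2. Schatten classes and a completeness theorem from Dunford–Schwartz, for both $T$ and $T^*$;
3. contour expansions of the eigenvectors of $T$ and $T^*$, to an order that grows as $2\alpha+\gamma\downarrow1$;
4. the Schur test;
5. Bari's characterization of Riesz bases by biorthogonal systems.

I also recall a later preprint of Mityagin and Siegl on local form subordination without power decay. As I recall it, it treats general weights and still works with resolvents and Riesz projections. I could not consult it or search the literature, so I claim no priority for allowing general weights.

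### What is new

The main contribution is the proof, which keeps only item 4 of this list. Completeness and the eigenvalue count become consequences. The proof also gives the following stronger theorem, whose sharp constant is new to my knowledge.

For weights $w_k>0$, put
$$\sigma_n=\sum_{k\ne n}\frac{w_k^2}{|\mu_n-\mu_k|},$$
with $\sigma_n=\infty$ if a denominator vanishes.

**Theorem B.** *Suppose that*
$$|b(\psi_j,\psi_k)|\le w_jw_k\quad\text{for all }j,k,\qquad \limsup_{n\to\infty}\sigma_n<\tfrac14 .$$
*Then there are an integer $m$, an $m$-dimensional $T$-invariant subspace $E\subset\operatorname{Dom}T$, and eigenvectors $Tu_n=\lambda_nu_n$, $n>m$, with the following properties.*

(i) *Any basis of $E$, followed by $(u_n)_{n>m}$, is a Riesz basis of $\mathcal H$. In particular, a Jordan basis of $T|_E$ gives a Riesz basis of root vectors.*

(ii) *In such a basis, $T=T|_E\oplus\operatorname{diag}(\lambda_n)_{n>m}$, with its maximal domain.*

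(iii) *$|\lambda_n-\mu_n|\le2w_n^2$ and $\|u_n-\psi_n\|^2\le4\sigma_n$.*

Section 3 shows that (H) implies $\sigma_n\to0$. Section 4 shows that Theorem B fails if $<\frac14$ is replaced by $\le\frac14$.

The individual tools are classical. Finding eigenvectors from a quadratic fixed-point equation is familiar from Stewart [9] and from the Friedrichs–Baskakov method of similar operators [3]. The weighted Schur test was applied to this problem in [6]. Step 2 below ends with the Paley–Wiener stability argument, and Step 3 is a form of Fitting's decomposition.

## 2. Proof of Theorem B

### Preliminaries

Fix $\varepsilon<1/4$ and $N\ge1$ such that $\sigma_n\le\varepsilon$ for all $n\ge N$. Let $d_n=\min_{k\ne n}|\mu_n-\mu_k|$. Since $w_n^2/d_n$ is a term of $\sigma_{n-1}$ or of $\sigma_{n+1}$,
$$w_n^2\le\varepsilon d_n\qquad(n>N). \tag{1}$$

For a sequence $x$ with $\|x\|_w:=\sum_kw_k|x_k|<\infty$, put $(Bx)_k=\sum_jb(\psi_j,\psi_k)x_j$. Then
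$$|(Bx)_k|\le w_k\|x\|_w. \tag{2}$$

We now check that $T$ is well defined. Since $\sigma_N<\infty$, we have $\sum_k w_k^2/\mu_k<\infty$. So we can fix $c>0$ with $\sum_k w_k^2/(\mu_k+c)\le\frac12$. Give $V$ the Hilbert norm $\|f\|_V^2=\sum_k(\mu_k+c)|f_k|^2$. By Cauchy–Schwarz, the series for $b$ converges absolutely and
$$|b(f,g)|\le\|f\|_w\|g\|_w\le\tfrac12\|f\|_V\|g\|_V .$$
Thus $a+b+c\langle\cdot,\cdot\rangle$ is bounded and coercive on $V$. The operator associated with such a form is densely defined and has a bounded inverse on $\mathcal H$ (Lax–Milgram; see [4, Theorem VI.2.1]). Hence
$$R=(T+c)^{-1}\quad\text{is bounded and injective, with dense range.}$$

Finite combinations of the $\psi_k$ are dense in $V$. So for $f\in V$, the equation $Tf=\lambda f$ is equivalent to
$$(\lambda-\mu_k)f_k=(Bf)_k\qquad\text{for all }k. \tag{3}$$

### Step 1. A contraction gives an eigenvector for each $n>N$

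Fix $n>N$. We look for a solution $x$ of (3) with $x_n=1$. The $n$-th equation says that $\lambda=\mu_n+(Bx)_n$. The others then say that $x=\Phi(x)$, where
$$\Phi(x)_n=1,\qquad \Phi(x)_k=\frac{(Bx)_k-(Bx)_n\,x_k}{\mu_n-\mu_k}\quad(k\ne n).$$
The set
$$K=\Big\{x:\ x_n=1,\ \ \sum_{k\ne n}w_k|x_k|\le w_n\Big\}$$
is nonempty and complete in the metric $\|x-y\|_w$. For $x\in K$ we have $\|x\|_w\le2w_n$, so (1) and (2) give
$$\sum_{k\ne n}w_k|\Phi(x)_k|\le\Big(\sigma_n+\frac{w_n^2}{d_n}\Big)\|x\|_w\le4\varepsilon w_n .$$
Thus $\Phi$ maps $K$ into $K$.

For $x,y\in K$ and $v=x-y$, the numerator of $\Phi(x)_k-\Phi(y)_k$ is $(Bv)_k-(Bv)_nx_k-(By)_nv_k$. Estimating these three terms in the same way gives
$$\|\Phi(x)-\Phi(y)\|_w\le\Big(\sigma_n+\frac{w_n^2}{d_n}+\frac{2w_n^2}{d_n}\Big)\|v\|_w\le4\varepsilon\|x-y\|_w .$$
Since $4\varepsilon<1$, the map $\Phi$ has a fixed point $x\in K$.

This $x$ solves (3) with $\lambda=\lambda_n:=\mu_n+(Bx)_n$. By (1) and (2),
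$$|\lambda_n-\mu_n|\le2w_n^2<d_n/2. \tag{4}$$
Consequently
$$|x_k|=\frac{|(Bx)_k|}{|\lambda_n-\mu_k|}\le\frac{4w_kw_n}{|\mu_n-\mu_k|}\qquad(k\ne n). \tag{5}$$
Since $\sigma_n<\infty$ and $\mu_k/|\mu_n-\mu_k|$ is bounded in $k\neq n$, (5) gives $\sum_k\mu_k|x_k|^2<\infty$. So $u_n:=\sum_kx_k\psi_k$ belongs to $V$, and $Tu_n=\lambda_nu_n$.

Also by (5), $\|u_n-\psi_n\|^2\le16(w_n^2/d_n)\sigma_n\le4\sigma_n$. Together with (4), this proves (iii). Finally, (4) shows that the $\lambda_n$ are distinct and, since $d_n<\mu_n$, that $\operatorname{Re}\lambda_n>\mu_n/2\to\infty$.

### Step 2. The Schur test gives a Riesz basis

Put $X_{kn}=\langle u_n-\psi_n,\psi_k\rangle$ for $n>N$, and $X_{kn}=0$ for $n\le N$. The diagonal entries vanish, and (5) gives
$$\sum_k|X_{kn}|w_k\le4\varepsilon w_n,\qquad \sum_n|X_{kn}|w_n\le4w_k\,\sigma_{\max(k,N)}\le4\varepsilon w_k .$$
In the second estimate we used $\mu_n-\mu_k\ge\mu_n-\mu_N$ for $k\le N<n$. By Cauchy–Schwarz,
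$$\sum_k\Big(\sum_n|X_{kn}f_n|\Big)^2\le\sum_k\Big(\sum_n|X_{kn}|w_n\Big)\Big(\sum_n|X_{kn}|\frac{|f_n|^2}{w_n}\Big)\le(4\varepsilon)^2\|f\|^2 .$$
So this matrix defines an operator $X$ with $\|X\|<1$, and $I+X$ is invertible. It maps the basis $(\psi_n)$ to
$$\psi_1,\dots,\psi_N,\ u_{N+1},u_{N+2},\dots,$$
which is therefore a Riesz basis of $\mathcal H$.

### Step 3. Cayley–Hamilton gives the remaining root vectors

For $m\ge N$, let $L_m$ be the closed span of $(u_n)_{n>m}$. By Step 2, it has codimension $m$, and these vectors form a Riesz basis of it. It is $R$-invariant, because $Ru_n=r_nu_n$ with $r_n=(\lambda_n+c)^{-1}$. The numbers $r_n$ are distinct and nonzero, and they tend to $0$.

The operator induced by $R$ on the finite-dimensional space $\mathcal H/L_N$ has dense range, so it is invertible. Let $p$ be its characteristic polynomial. Then $p(0)\ne0$, and $p(R)\mathcal H\subset L_N$ by Cayley–Hamilton. Choose $m\ge N$ such that $p(r_n)\ne0$ for all $n>m$, and put
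$$q(z)=p(z)\prod_{N<n\le m}(z-r_n).$$
The operator $q(R)$ has two properties.

- *It maps $\mathcal H$ into $L_m$.* Indeed, $p(R)$ maps $\mathcal H$ into $L_N$, and the product of the other factors annihilates $u_{N+1},\dots,u_m$ and preserves $L_m$.
- *It maps $L_m$ bijectively onto itself.* Indeed, it is diagonal in the Riesz basis $(u_n)_{n>m}$, with nonzero entries $q(r_n)\to q(0)\ne0$.

So for each $f\in\mathcal H$ there is exactly one $g\in L_m$ with $q(R)(f-g)=0$. In other words,
$$\mathcal H=E\dotplus L_m,\qquad E:=\ker q(R),$$
and hence $\dim E=m$. The injective operator $R$ maps $E$ into itself, and so onto itself. Therefore $E\subset\operatorname{Dom}T$ and $TE\subset E$.

Given a basis $e_1,\dots,e_m$ of $E$, send $\psi_n$ to $e_n$ for $n\le m$ and to $u_n$ for $n>m$. This defines a bounded bijection of $\mathcal H$, which proves (i). In the resulting basis, $R=R|_E\oplus\operatorname{diag}(r_n)$. Since $T=R^{-1}-c$, (ii) follows. ∎

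## 3. The Mityagin–Siegl theorem

### Proof of Theorem A

Take $w_k=\sqrt M\,k^{-\alpha}$. By Theorem B, it suffices to show that $\sigma_n\to0$.

Let $k<l$ and $l\ge2N_0$. At least half of the indices $j\in\{k,\dots,l-1\}$ satisfy $j\ge\lfloor l/2\rfloor\ge\max(N_0,l/3)$. For each of these, $\mu_{j+1}-\mu_j\ge\kappa3^{-\gamma}l^{\gamma-1}$. Hence
$$\mu_l-\mu_k\ge\tfrac12\kappa3^{-\gamma}(l-k)\,l^{\gamma-1}.$$

Put $\delta=\min(\gamma,\,2\alpha+\gamma-1)>0$, so that $w_k^2\le Mk^{\gamma-1-\delta}$. With $C=2\cdot3^\gamma M/\kappa$ and $n\ge2N_0$, we obtain
$$\frac{w_k^2}{\mu_n-\mu_k}\le C\,\frac{k^{\gamma-\delta}}{n^\gamma}\cdot\frac{n}{k(n-k)}\le\frac C{n^{\delta}}\Big(\frac1k+\frac1{n-k}\Big)\qquad(k<n),$$
$$\frac{w_k^2}{\mu_k-\mu_n}\le\frac{C}{k^\delta(k-n)}\qquad(k>n).$$
Summing over $k$, with the second range split at $k=2n$, gives
$$\sigma_n\le\frac{3C}{n^\delta}\sum_{j\le n}\frac1j+C\sum_{j>n}\frac1{j^{1+\delta}}=O(n^{-\delta}\log n)\to0 .\qquad∎$$

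### The precise form stated in [6]

Put $\rho_n=\frac\kappa2n^{\gamma-1}$. For an integer $\nu\ge N_0$ and $h>0$, consider the disjoint rectangles
$$\Pi_0=\{z:\ -h<\operatorname{Re}z<\mu_\nu+\rho_\nu,\ |\operatorname{Im}z|<h\},$$
$$\Pi_n=\{z:\ \mu_n-\rho_{n-1}<\operatorname{Re}z<\mu_n+\rho_n,\ |\operatorname{Im}z|<\rho_n\}\qquad(n>\nu).$$
When they cover the spectrum of $T$, let $S_\nu$ and $P_n$ be the Riesz projections of $T$ for $\Pi_0$ and $\Pi_n$, and put $\phi_n=P_n\psi_n$.

Call $\nu$ *admissible* if the rectangles cover the spectrum for some $h$, and if $\operatorname{rank}P_n=1$ and $\phi_n\ne0$ for all $n>\nu$. The index $N_1$ in [6, Theorem 3.4] is chosen to have these properties.

**Theorem A′.** *Assume* (H). *Every sufficiently large $\nu$ is admissible. For every admissible $\nu$, we have $\operatorname{rank}S_\nu=\nu$, and any basis of $\operatorname{Ran}S_\nu$, followed by $(\phi_n)_{n>\nu}$, is a Riesz basis of $\mathcal H$.*

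*Proof.* We read this off from Theorem B. By (ii), the spectrum of $T$ consists of the eigenvalues of $T|_E$ and the numbers $\lambda_n$, $n>m$. By (iii), $|\lambda_n-\mu_n|\le2Mn^{-2\alpha}=o(n^{\gamma-1})$, so $\lambda_n\in\Pi_n$ for large $n$. Thus, if we take first $\nu$ and then $h$ large, we have $\lambda_n\in\Pi_n$ for $n>\nu$, and the rest of the spectrum lies in $\Pi_0$.

By (ii) again,
$$\operatorname{Ran}S_\nu=E\dotplus\operatorname{span}(u_{m+1},\dots,u_\nu),$$
and $P_n$ is the coordinate projection onto $u_n$ in a Riesz basis. So the $P_n$ are uniformly bounded, and $\phi_n=\tau_nu_n$ for some scalars $\tau_n$. By (iii), $\|u_n\|\to1$ and
$$\|\phi_n-u_n\|=\|P_n(\psi_n-u_n)\|\to0 .$$
Hence $\tau_n\to1$. A Riesz basis remains one after a change of basis in the span of finitely many of its vectors, and after multiplication by nonzero scalars tending to $1$. This proves all the assertions for large $\nu$.

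Now let $\nu$ be any admissible index, and take $\nu'>\nu$ large. Then $S_{\nu'}=S_\nu+P_{\nu+1}+\dots+P_{\nu'}$. So a basis of $\operatorname{Ran}S_\nu$, followed by $\phi_{\nu+1},\dots,\phi_{\nu'}$, is a basis of $\operatorname{Ran}S_{\nu'}$. The assertions for $\nu$ therefore follow from those for $\nu'$. ∎

## 4. The constant 1/4 is sharp

This section is not needed for the proofs above. The example adapts the $2\times2$ block constructions of [1, 2] and [6, §5.1].

Let $\mu_{2j-1}=4^j$ and $\mu_{2j}=4^j+1$. Choose $t_j\in(0,\frac14)$ with $t_j\to\frac14$. Let $b$ be the form of the bounded block-diagonal operator whose block on $\operatorname{span}(\psi_{2j-1},\psi_{2j})$ is
$$t_j\begin{pmatrix}1&1\\-1&-1\end{pmatrix}.$$
The bound on $b$ in Theorem B holds with $w_{2j-1}=w_{2j}=\sqrt{t_j}$. For $n\in\{2j-1,2j\}$,
$$\sigma_n=t_j+O(j4^{-j})\to\tfrac14 .$$

The $j$-th block of $T$ is
$$4^jI+\begin{pmatrix}t_j&t_j\\-t_j&1-t_j\end{pmatrix}.$$
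Its eigenvalues are $4^j+s_j^\pm$, where $s_j^\pm=\frac12\big(1\pm\sqrt{1-4t_j}\big)$, with eigenvectors $(t_j,\ s_j^\pm-t_j)$. All eigenvalues of $T$ are algebraically simple, so a complete system of root vectors must contain a nonzero multiple of each of these eigenvectors.

Both coordinate vectors $(t_j,\ s_j^\pm-t_j)$ tend to $(\frac14,\frac14)$, so the angle between them tends to $0$. This cannot happen in a Riesz basis. Hence $T$ has no Riesz basis of root vectors, although $\lim\sigma_n=\frac14$. ∎

## References

Bibliographic details are from memory. Theorem numbers for [6] refer to the arXiv version of August 2016.

1. J. Adduci, B. Mityagin, *Eigensystem of an $L^2$-perturbed harmonic oscillator is an unconditional basis*, Cent. Eur. J. Math. 10 (2012).
2. J. Adduci, B. Mityagin, *Root system of a perturbation of a selfadjoint operator with discrete spectrum*, Integral Equations Operator Theory 73 (2012).
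3. A. G. Baskakov, I. A. Krishtal, N. B. Uskova, *Similarity techniques in the spectral analysis of perturbed operator matrices*, J. Math. Anal. Appl. 477 (2019).
4. T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.
5. B. Mityagin, P. Siegl, *Root system of singular perturbations of the harmonic oscillator type operators*, Lett. Math. Phys. 106 (2016).
6. B. Mityagin, P. Siegl, *Local form-subordination condition and Riesz basisness of root systems*, arXiv (2016); J. Anal. Math. 139 (2019).
7. A. A. Shkalikov, *On the basis property of root vectors of a perturbed self-adjoint operator*, Proc. Steklov Inst. Math. 269 (2010).
8. A. A. Shkalikov, *Perturbations of self-adjoint and normal operators with discrete spectrum*, Russian Math. Surveys 71 (2016).
9. G. W. Stewart, *Error bounds for approximate invariant subspaces of closed linear operators*, SIAM J. Numer. Anal. 8 (1971).
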